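\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\gep}{\varepsilon}

\title[Undetectable trails]{Undetectable trails without non-amenability:\\ random walk in a random scenery on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
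The vertices of a Cayley graph carry independent marks, and a simple random walk resamples the marks on its trail from a slightly different law. Berger and Peres showed that the change can always be detected on $\bbZ^d$, and that it can be undetectable on non-amenable graphs. We prove that the dividing line is not amenability but volume growth. A weak trail is undetectable on every group of at least stretched exponential growth, whereas every trail is detectable on a group of polynomial growth. This settles the problem for all solvable, linear and elementary amenable groups, and for the Grigorchuk group. We also treat unbounded likelihood ratios, for which the critical logarithmic moment is governed by the entropy of the walk.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in statistics and in the study of disordered systems is whether a weak signal, carried by an unknown random set, can be told apart from pure noise. If the set is infinite and known, the law of large numbers always finds the signal. If it is hidden, the strength of the signal competes with the entropy of the set, and a phase transition may occur. This has been studied for coin tosses biased at renewal times \cite{HK,LPP} and for paths hidden in a noisy graph \cite{ACHZ}.

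\medskip

Berger and Peres \cite{BP} considered the case where the hidden set is the trail of a random walk. For simple random walk on $\bbZ^d$ they found that the trail is detected in every dimension, however weak the signal. On non-amenable graphs, on the contrary, a weak trail can be invisible. This leaves open the amenable groups of superpolynomial growth, such as the lamplighter groups or the groups of intermediate growth.

\medskip

Invisibility is usually proved by bounding the second moment of the likelihood ratio, which is an exponential moment of the intersection of two independent trails. Amenability works against such a bound, because a walk can linger at little cost in a large set with small boundary. The same mechanism is responsible for detection on $\bbZ^d$. One could therefore suspect that the trail is visible on every amenable group.

\medskip

We show that this is false. A weak trail is invisible as soon as the volume of balls grows at least like a stretched exponential. Neither non-amenability, nor positive speed, nor exponential growth is needed. To our knowledge, this assumption is satisfied by every group known not to have polynomial growth. On groups of polynomial growth we show that the trail is always visible.

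\section{Model and results}

\subsection{Setup}

Let $\Gamma$ be an infinite group with identity $o$ and a finite symmetric generating set $S$. We write $|x|$ for the word length and $B_r:=\{x:|x|\le r\}$. Let $X=(X_n)_{n\ge0}$ be the simple random walk started from $o$: the increments $X_{n-1}^{-1}X_n$ are IID and uniform on $S$. Its law is denoted by $\bP$, and we set
\[
p_n(x):=\bP[X_n=x],\qquad g(x):=\sum_{n\ge0}p_n(x),\qquad \cR:=\{X_n:n\ge0\}.
\]
Recall that $g(x)=g(x^{-1})\le g(o)$. A prime always refers to an independent copy of the walk.

\medskip

Let $\mu\neq\nu$ be probability measures on a measurable space of marks, with $\nu\ll\mu$, and let $\zeta:=\dd\nu/\dd\mu$. We compare two laws for a scenery $\sigma=(\sigma_x)_{x\in\Gamma}$:
\begin{equation}
\bbP:=\mu^{\otimes\Gamma}\qquad\text{and}\qquad
\bbQ:=\bE\big[\nu^{\otimes\cR}\otimes\mu^{\otimes(\Gamma\setminus\cR)}\big].
\end{equation}
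Only the scenery is observed, not the walk. The trail is \emph{detectable} if $\bbQ\perp\bbP$, and \emph{undetectable} if $\bbQ\ll\bbP$. If the walk is recurrent, then $\cR=\Gamma$ almost surely and the trail is detectable.

\medskip

We measure the strength of the signal by
\begin{equation}
\mathcal H_q(\nu|\mu):=\int(\log_+\zeta)^q\dd\nu,\qquad q>0.
\end{equation}
This quantity tends to $0$ with the bias for two coins, and with the shift for two Gaussian laws of equal variance.

\subsection{Likelihood ratio, second moment and amenability}\label{sec:second}

The density of $\bbQ$ with respect to $\bbP$ on the marks in $B_N$ is
\begin{equation}\label{eq:Z}
Z_N:=\bE\Big[\prod_{x\in\cR\cap B_N}\zeta(\sigma_x)\Big].
\end{equation}
This is the partition function of a non-directed polymer, and a $\bbP$-martingale with mean one. The trail is undetectable exactly when $(Z_N)$ is uniformly integrable. A direct computation gives
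\begin{equation}\label{eq:L2}
\sup_N\bbE[Z_N^2]=\bE\,\bE'\big[e^{\chi|\cR\cap\cR'|}\big],\qquad \chi:=\log\int\zeta^2\dd\mu .
\end{equation}
On $\bbZ^d$, $d\ge5$, the intersection $\cR\cap\cR'$ is finite but its tail is only stretched exponential \cite{KMSS,AS}. Hence \eqref{eq:L2} is infinite for every $\chi>0$. Heuristically, the same should happen on any amenable group, since two walks can fill a fixed fraction of a F{\o}lner set at a cost that is subexponential in its volume. We do not use this heuristic, but it explains why we avoid the second moment.

\subsection{Results}

Our first result concerns groups for which there are $c,\eta>0$ such that
\begin{equation}\label{eq:growth}
|B_r|\ge c\exp(c\,r^{\eta})\qquad\text{for all }r\ge1.
\end{equation}

\begin{theorem}\label{th:invisible}
If \eqref{eq:growth} holds, there exist $q<\infty$ and $\gep>0$, depending only on $(\Gamma,S)$, such that the trail is undetectable whenever $\mathcal H_q(\nu|\mu)\le\gep$. If in addition $\zeta>0$, then $\bbP$ and $\bbQ$ are equivalent.
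\end{theorem}

The second result extends to all groups of polynomial growth what is proved in \cite{BP} for $\bbZ^d$.

\begin{theorem}\label{th:visible}
If $\Gamma$ has polynomial growth, the trail is detectable for every $\nu\ne\mu$.
\end{theorem}

A finitely generated group which is elementary amenable (in particular solvable) or linear is either virtually nilpotent or of exponential growth \cite{Chou,Tits}. For these classes the picture is therefore complete.

\begin{corollary}
Let $\Gamma$ be elementary amenable or linear, and let $\mu$ be a fair coin. Every biased trail is detectable if and only if $\Gamma$ is virtually nilpotent.
\end{corollary}

Theorem \ref{th:invisible} also applies to the first Grigorchuk group, which satisfies \eqref{eq:growth} with $\eta=1/2$ \cite{Gri84}.

\medskip

We next describe the role of $q$. It depends on how fast the walk spreads. Let $\alpha$ be the supremum of those $a\in(0,1)$ for which
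\begin{equation}\label{eq:spread}
\sup_{|F|\le\exp(n^a)}\bP[X_n\in F]=O(n^{-Q})\qquad\text{for every }Q>0,
\end{equation}
with $\alpha=0$ if there is no such $a$. With $H(X_n)$ denoting Shannon entropy, set
\[
\bar\alpha:=\limsup_{n\to\infty}\frac{\log H(X_n)}{\log n}\le1 .
\]
The set $\{x:p_n(x)\ge e^{-2H(X_n)}\}$ has at most $e^{2H(X_n)}$ elements and probability at least $1/2$. Hence $\alpha\le\bar\alpha$.

\begin{theorem}\label{th:tails}\
\begin{itemize}
\item[(i)] If $\alpha>0$ and $q>1/\alpha$, there exists $\gep>0$ such that the trail is undetectable whenever $\mathcal H_q(\nu|\mu)\le\gep$. If in addition $\zeta>0$, then $\bbP$ and $\bbQ$ are equivalent.
\item[(ii)] If $\mathcal H_q(\nu|\mu)=\infty$ for some $0<q<1/\bar\alpha$, the trail is detectable.
\end{itemize}
\end{theorem}

\begin{rem}
Consider the family $\zeta=1+\beta\omega$, $\beta\in(0,1)$, where $\omega\ge-1$ and $\int\omega\dd\mu=0$. If $\int\omega_+(\log_+\omega)^q\dd\mu$ is finite for some $q>1/\alpha$, then $\mathcal H_q\to0$ as $\beta\to0$ by dominated convergence, and the trail is undetectable for small $\beta$. If this integral is infinite for some $q<1/\bar\alpha$, the trail is detectable for all $\beta$.

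For the lamplighter groups $\bbZ_2\wr\bbZ^d$ with the switch--walk--switch generators we have $\alpha=\bar\alpha$ (Lemma \ref{lem:lamp}). The critical value of $q$ is $2$ when $d=1$ and $1$ when $d\ge2$.
\end{rem}

The estimate behind these results is of independent interest: the exponential moment in \eqref{eq:L2} is finite when one of the two trails is frozen.

\begin{theorem}\label{th:eit}
If \eqref{eq:growth} holds, there exists $\chi>0$ such that
\[
\bE'\big[e^{\chi|\cR\cap\cR'|}\big]<\infty\qquad\bP\text{-almost surely.}
\]
Consequently, the walk conditioned on a suitable event of positive probability has exponential intersection tails in the sense of \cite{BPP}.
\end{theorem}

\subsection{Open questions and conjectures}

\subsubsection{The growth gap}
Theorems \ref{th:invisible} and \ref{th:visible} say nothing about a group of superpolynomial growth for which \eqref{eq:growth} fails. Gap conjectures of the kind proposed by Grigorchuk \cite{Gri14} predict that there is no such group. The general lower bound of Shalom and Tao \cite{ST} is far too weak for our argument, so the following statement remains unproved.

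\begin{conjecture}
On any finitely generated group, all trails are detectable if and only if the group is virtually nilpotent.
\end{conjecture}

\subsubsection{The marginal moment}
Theorem \ref{th:tails} does not decide the case $q=1/\alpha$. It also leaves a gap on any group where $\alpha<\bar\alpha$.

\subsection{About the proofs}

\subsubsection{Undetectability}
We study $Z_N$ under $\bbQ$, which is its size-biased law, and average over the marks outside the trail. This reduction is due to Birkner \cite{Bir}. As in the work of Lacoin and Sohier on pinning with infinite variance \cite{LS}, the marks carried by the trail are kept frozen. What remains is the partition function of a second walk which is rewarded for touching the first one. It is a relative of the random walk pinning model \cite{BS}, but here we have no annealed estimate to start from.

\medskip

The first trail contains arbitrarily long stretches where it folds back on itself. We group these stretches into blocks, and grant the second walk the entire reward of each block that it touches. Moving between blocks separated by a time $n$ has probability at most of order $e^{-n^a}$. Collecting rewards then becomes a greedy lattice animal problem on the half-line with the metric $|s-t|^a$. We solve it by adapting the coarse graining of \cite{CGGK,Mar}. The same estimate bounds the marks collected and the distance saved by passing through blocks.

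\subsubsection{Detectability}
For Theorem \ref{th:visible} we look, in the spirit of \cite{BP}, for a ball that the walk has half filled. For Theorem \ref{th:tails}(ii) we look for one exceptionally large mark among the sites that the walk is likely to visit.

\subsection{Organization of the paper}
Section \ref{sec:tools} contains the random walk estimates and the greedy bound. In Section \ref{sec:invisible} we reduce Theorems \ref{th:invisible}, \ref{th:tails}(i) and \ref{th:eit} to a single proposition, which is proved in Section \ref{sec:quenched}. Section \ref{sec:visible} contains the proofs of Theorems \ref{th:visible} and \ref{th:tails}(ii).

\section{A few technical tools}\label{sec:tools}

\subsection{Estimates on the random walk}

We use two classical heat kernel estimates, see \cite{HSC} and \cite[Section 14]{Woess}. First, \eqref{eq:growth} implies
\[
\sup_xp_n(x)\le C\exp\big(-c\,n^{\eta/(\eta+2)}\big).
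\]
In particular
\begin{equation}\label{eq:alphapos}
\eqref{eq:growth}\quad\Longrightarrow\quad\alpha\ge\frac{\eta}{\eta+2}>0.
\end{equation}
Second, if $\Gamma$ has polynomial growth, then $|B_r|\asymp r^D$ for an integer $D$ \cite{Gromov}, the walk is transient if and only if $D\ge3$, and for $n\ge1$
\begin{equation}\label{eq:gauss}
\begin{split}
p_n(x)&\le Cn^{-D/2}e^{-|x|^2/(Cn)}\qquad\text{for all }x,\\
p_n(x)+p_{n+1}(x)&\ge c\,n^{-D/2}e^{-C|x|^2/n}\qquad\text{for }|x|\le cn.
\end{split}
\end{equation}

\begin{lemma}\label{lem:green}
If $0<a<\alpha$, then $g(o)<\infty$ and, for every $Q>0$,
\[
\bP\big[g(X_n)>e^{-n^a}\big]=O(n^{-Q}).
\]
\end{lemma}

\begin{proof}
Choose $a'\in(a,\alpha)$, so that \eqref{eq:spread} holds for $a'$. Taking $F=\{o\}$ shows that $p_n(o)$ decays faster than any power. By symmetry of the walk,
\[
\sum_xg(x)^2=\sum_{n\ge0}(n+1)p_n(o)<\infty.
\]
The set $\{x:g(x)>e^{-n^a}\}$ thus has at most $Ce^{2n^a}$ elements. This is less than $\exp(n^{a'})$ for large $n$, and \eqref{eq:spread} applies to it.
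\end{proof}

The next lemma is needed only for the examples. One step of the switch--walk--switch walk on $\bbZ_2\wr\bbZ^d$ randomizes the current lamp, moves the lamplighter to a uniform neighbor, and randomizes the lamp there.

\begin{lemma}\label{lem:lamp}
For this walk, $\alpha=\bar\alpha=1/2$ if $d=1$, and $\alpha=\bar\alpha=1$ if $d\ge2$.
\end{lemma}

\begin{proof}
Let $\rho_n$ be the number of sites of $\bbZ^d$ visited by the lamplighter up to time $n\ge1$. Given his path, $X_n$ is uniform on a set of $2^{\rho_n}$ elements. Hence, for every $u$,
\[
\bP[X_n\in F]\le|F|\,2^{-u}+\bP[\rho_n<u].
\]
Set $\gamma=1/2$ if $d=1$ and $\gamma=1$ otherwise, and fix a small $\theta>0$. For large $m$ we have $\bP[\rho_m\ge m^{\gamma-\theta}]\ge1/2$. Cutting $[0,n]$ into $\lfloor n^\theta\rfloor$ independent pieces gives
\[
\bP\big[\rho_n<\tfrac12n^{(1-\theta)(\gamma-\theta)}\big]\le2^{-\lfloor n^\theta\rfloor}.
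\]
Since $\theta$ is arbitrary, $\alpha\ge\gamma$. When $d=1$, the element $X_n$ is determined by the two extreme visited sites, the current site, and $\rho_n$ lamps. Therefore $H(X_n)\le3\log(2n+1)+\bE[\rho_n]\log2=O(\sqrt n)$. In both cases $\bar\alpha\le\gamma$.
\end{proof}

\subsection{A greedy bound on the half-line}

Fix $0<b<a<1$ and set $\delta:=\frac12(1-b/a)$. Let $\cA$ be the collection of finite subsets of $\bbZ_+$ that contain $0$. For $A=\{0=t_0<t_1<\dots<t_m\}$ we define
\[
\cL(A):=\sum_{i=1}^m(t_i-t_{i-1})^a .
\]
We have $|A|\le1+\cL(A)$. Since $t\mapsto t^a$ is subadditive, $\cL$ is increasing for inclusion.

\begin{lemma}\label{lem:coarse}
For $A\in\cA$ and an integer $\ell\ge1$, the set $A^{(\ell)}:=\{\lfloor t/\ell\rfloor:t\in A\}$ satisfies $\cL(A^{(\ell)})\le2\ell^{-a}\cL(A)$.
\end{lemma}

\begin{proof}
Write $A^{(\ell)}=\{0=k_0<\dots<k_m\}$. Pick $s_i\in A$ with $\lfloor s_i/\ell\rfloor=k_i$, taking $s_0=0$, and set $s_{-1}:=0$. For $i\ge1$ we have $s_i\ge k_i\ell$ and $s_{i-2}\le k_{i-1}\ell$, so
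\[
(k_i-k_{i-1})^a\le\ell^{-a}(s_i-s_{i-2})^a .
\]
The sum of the right-hand side over even $i$ is $\ell^{-a}\cL(A')$ for some subset $A'\in\cA$ of $A$. The same is true for odd $i$.
\end{proof}

\begin{lemma}\label{lem:greedy}
There exists $\pi_*=\pi_*(a,b)>0$ with the following property. Let $I$ be countable. For each $i\in I$, let $r_i\ge0$ and $\pi_i\in(0,\pi_*]$, and let $(Y_{i,t})_{t\ge0}$ be independent Bernoulli variables with parameters at most $\pi_i$. If $\sum_i\pi_i^\delta<\infty$, there is an almost surely finite random variable $K$ such that
\begin{equation}
\sum_{i\in I}r_i\sum_{t\in A}Y_{i,t}\le4\Big(\sum_{i\in I}r_i\pi_i^{\,b}\Big)\cL(A)+K\qquad\text{for all }A\in\cA .
\end{equation}
No assumption is made on the joint law for different values of $i$.
\end{lemma}

\begin{proof}
We first fix $i$ and omit it from the notation. Set
\[
\ell:=\lceil\pi^{-b/a}\rceil,\qquad e^\theta:=\tfrac14\pi^{-2\delta},\qquad W_k:=\sum_{t:\,\lfloor t/\ell\rfloor=k}Y_t .
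\]
Note that $\theta$ is as large as we wish if $\pi_*$ is small. The $W_k$ are independent, and $\ell\pi e^\theta\le1/2$, so $E[e^{\theta W_k}]\le\exp(\ell\pi e^\theta)\le2$. Define
\[
M:=\sup_{A\in\cA}\Big(\sum_{k\in A}W_k-\cL(A)\Big)\ge0 .
\]
Bounding the supremum by a sum, we obtain for $\pi_*$ small enough
\[
E[e^{\theta M}]\le\sum_{A\in\cA}2^{|A|}e^{-\theta\cL(A)}=2\sum_{m\ge0}\Big(2\sum_{n\ge1}e^{-\theta n^a}\Big)^m\le4 .
\]
Hence $M$ is almost surely finite, and
\begin{equation}\label{eq:BC}
P[M\ge1/2]\le4e^{-\theta/2}=8\pi^\delta .
\end{equation}
The sum $\sum_{k\in A}W_k$ is an integer. If $M<1/2$, it is therefore either zero or at most $2\cL(A)$. In all cases it is at most $2\cL(A)+M\ind_{\{M\ge1/2\}}$. We apply this to $A^{(\ell)}$ and use Lemma \ref{lem:coarse} together with $\ell^{-a}\le\pi^b$:
\[
\sum_{t\in A}Y_t\le\sum_{k\in A^{(\ell)}}W_k\le4\pi^b\cL(A)+M\ind_{\{M\ge1/2\}} .
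\]
Now multiply by $r_i$ and sum over $i$. By \eqref{eq:BC} and the Borel--Cantelli lemma, $K:=\sum_ir_iM_i\ind_{\{M_i\ge1/2\}}$ has almost surely finitely many non-zero terms.
\end{proof}

\section{Undetectability: the proof of Theorem \ref{th:tails}(i)}\label{sec:invisible}

\subsection{Decomposition of the proof}

All our results on undetectability follow from the next statement.

\begin{proposition}\label{prop:key}
Assume that $\alpha>0$ and $q>1/\alpha$. There exists $\gep>0$ such that the following holds. If $(\xi_t)_{t\ge0}$ are IID non-negative random variables, independent of $X$ and $X'$, with $E[\xi_0^q]\le\gep$, then
\begin{equation}\label{eq:Xi}
\Xi:=\bE'\Big[\exp\Big(\sum_{t\ge0}\xi_t\ind_{\{X_t\in\cR'\}}\Big)\Big]<\infty
\end{equation}
for almost every realization of $(X,\xi)$.
\end{proposition}

Theorem \ref{th:invisible} is a consequence of Theorem \ref{th:tails}(i) and \eqref{eq:alphapos}. To obtain Theorem \ref{th:eit}, we use \eqref{eq:alphapos} and apply the proposition with $\xi_t\equiv\chi:=\gep^{1/q}$. This gives the first assertion. For the second one, choose $u$ such that the event $\mathcal G:=\{\bE'[e^{\chi|\cR\cap\cR'|}]\le u\}$ has positive probability. For two independent walks conditioned on $\mathcal G$, the expectation of $e^{\chi|\cR\cap\cR'|}$ is at most $u/\bP[\mathcal G]$.

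\subsection{Size-biasing and partial averaging}

\begin{proof}[Proof of Theorem \ref{th:tails}(i)]
We construct a scenery with law $\bbQ$ from three independent ingredients: the walk $X$, an IID sequence $(\tilde\sigma_t)_{t\ge0}$ with law $\nu$, and a scenery $\sigma^0$ with law $\bbP$. We set $\sigma_x:=\tilde\sigma_t$ if $t$ is the first time at which $X$ visits $x$, and $\sigma_x:=\sigma^0_x$ if $x\notin\cR$. Let $\xi_t:=\log_+\zeta(\tilde\sigma_t)$, so that $E[\xi_0^q]=\mathcal H_q(\nu|\mu)\le\gep$.

\medskip

Write \eqref{eq:Z} using the copy $X'$. Since $\int\zeta\dd\mu=1$, averaging over $\sigma^0$ gives
\[
E\big[Z_N\,\big|\,X,\tilde\sigma\big]=\bE'\Big[\prod_{x\in\cR\cap\cR'\cap B_N}\zeta(\sigma_x)\Big]\le\Xi .
\]
By the conditional Markov inequality, for all $N$ and $u>0$,
\[
\bbE\big[Z_N\ind_{\{Z_N>u\}}\big]=\bbQ[Z_N>u]\le E\big[\min(1,\Xi/u)\big].
\]
The right-hand side does not depend on $N$, and it tends to $0$ as $u\to\infty$ by Proposition \ref{prop:key}. Thus $(Z_N)$ is uniformly integrable under $\bbP$, and $\bbQ\ll\bbP$ with density $Z_\infty=\lim_NZ_N$.

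\medskip

Now assume that $\zeta>0$, and take a version of $\zeta$ with values in $(0,\infty)$. Changing one mark multiplies $Z_N$ by a factor which is bounded away from $0$ and $\infty$ uniformly in $N$. Hence $\{\limsup_NZ_N>0\}$ is a tail event. It has positive $\bbP$-probability because $\bbE[Z_\infty]=1$, so it has probability one. This proves $\bbP\ll\bbQ$.
\end{proof}

\section{Bounding the quenched moment: the proof of Proposition \ref{prop:key}}\label{sec:quenched}

We fix $a$ and $b$ such that $1/q<b<a<\alpha$, and use the notation of Section \ref{sec:tools}. The constants are chosen in the order $n_0$, $\kappa$, $\gep$.

\subsection{Cutting the trail into blocks}

Let $n_0$ be a large integer. We say that an interval $[s,s+n]\subset\bbZ_+$ is \emph{bad} if
\[
n\ge n_0\qquad\text{and}\qquad g(X_s^{-1}X_{s+n})>e^{-n^a}.
\]
We glue $t$ to $t+1$ whenever both belong to the same bad interval. The connected components of $\bbZ_+$ obtained in this way are called \emph{blocks}. They are intervals, and each bad interval is contained in a single block. If $s$ and $t$ lie in different blocks, the interval between them is not bad, so
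\begin{equation}\label{eq:jump}
g(X_s^{-1}X_t)\le C_0\,e^{-|t-s|^a},\qquad C_0:=g(o)\,e^{n_0^a}\ge1 .
\end{equation}

\begin{lemma}\label{lem:blocks}
If $n_0$ is large enough, there is an almost surely finite $K_1$ such that
\begin{equation}\label{eq:blocks}
\sum_{s\in A}\sum_{n\ge n_0}n\,\ind_{\{[s,s+n]\text{ is bad}\}}\le\tfrac1{10}\cL(A)+K_1\qquad\text{for all }A\in\cA .
\end{equation}
In particular, all blocks are almost surely finite.
\end{lemma}

\begin{proof}
Fix $Q$ such that $Qb>3$ and $Q\delta>2$. We apply Lemma \ref{lem:greedy} with indices $i=(n,j)$, where $n\ge n_0$ and $0\le j<n$, and with
\[
Y_{i,t}:=\ind_{\{t\equiv j\bmod n\}}\ind_{\{[t,t+n]\text{ is bad}\}},\qquad r_i:=n,\qquad\pi_i:=n^{-Q}.
\]
For fixed $i$, these variables depend on disjoint sets of increments of $X$, so they are independent. If $n_0$ is large, then $\pi_i\le\pi_*$, and by Lemma \ref{lem:green} their parameters are at most $\pi_i$. Moreover,
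\[
\sum_i\pi_i^\delta=\sum_{n\ge n_0}n^{1-Q\delta}<\infty,\qquad
4\sum_ir_i\pi_i^{\,b}=4\sum_{n\ge n_0}n^{2-Qb}\le\tfrac1{10},
\]
the last inequality holding for large $n_0$. This proves \eqref{eq:blocks}.

If $[s,\infty)$ were a block, then \eqref{eq:blocks} with $A=\{0,\dots,N\}$ would give $N-s\le N/10+K_1$ for all $N$, which is impossible.
\end{proof}

From now on $n_0$ is fixed. We list the blocks from left to right as $I_0\ni0,I_1,I_2,\dots$ The distance between $I_k$ and $I_l$ is denoted by $d(k,l)$, and satisfies $d(k,l)\ge|k-l|$. We set
\begin{equation}\label{eq:kappa}
C_1:=2\sum_{n\ge1}e^{-n^a/2},\qquad\kappa:=\frac1{2C_0C_1}<1 .
\end{equation}

\subsection{Controlling the marks}

For $A\subset\bbZ_+$ we write $\xi(A):=\sum_{t\in A}\xi_t$.

\begin{lemma}\label{lem:marks}
If $\gep$ is small enough and $E[\xi_0^q]\le\gep$, there is an almost surely finite $K_2$ such that
\begin{equation}\label{eq:marks}
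\kappa^{-1}\xi(A)\le\tfrac1{10}\cL(A)+K_2\qquad\text{for all }A\in\cA .
\end{equation}
\end{lemma}

\begin{proof}
With $\tau:=\kappa/20$ we have
\[
\xi_t\le\tau+\sum_{j\ge0}\tau2^j\,\ind_{\{\xi_t>\tau2^j\}} .
\]
We apply Lemma \ref{lem:greedy} with $Y_{j,t}:=\ind_{\{\xi_t>\tau2^j\}}$, $r_j:=\tau2^j$ and $\pi_j:=\gep(\tau2^j)^{-q}$. The series $\sum_j\pi_j^\delta$ converges, and $\pi_j\le\pi_*$ for small $\gep$. Since $qb>1$, we can also choose $\gep$ so small that
\[
4\sum_{j\ge0}r_j\pi_j^{\,b}=4\gep^b\tau^{1-qb}\sum_{j\ge0}2^{j(1-qb)}\le\tau .
\]
We obtain $\xi(A)\le\tau|A|+\tau\cL(A)+K$, and conclude using $|A|\le1+\cL(A)$.
\end{proof}

\subsection{Summing over the visited blocks}

We fix a realization of $(X,\xi)$ for which \eqref{eq:blocks} and \eqref{eq:marks} hold. Let $V_k:=\{X_t:t\in I_k\}$, and let $\mathcal E_k$ be the event that $X'$ visits $V_k$. Granting $X'$ the whole reward of each block it touches gives
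\begin{equation}\label{eq:product}
\Xi\le e^{\xi(I_0)}\,\bE'\Big[\prod_{k\ge1}\Big(1+\big(e^{\xi(I_k)}-1\big)\ind_{\mathcal E_k}\Big)\Big].
\end{equation}
The probability that a walk started at $x$ ever visits $y$ is at most $g(x^{-1}y)$. By \eqref{eq:jump}, for $k\ne l$, a walk started anywhere in $V_k$ therefore visits $V_l$ with probability at most $C_0|I_l|e^{-d(k,l)^a}$.

We expand the product in \eqref{eq:product}, all terms being non-negative. In each term we order the sets $V_k$ according to their first hitting times, breaking ties arbitrarily. The strong Markov property and the fact that $X'_0\in V_0$ yield
\begin{equation}\label{eq:expansion}
\Xi\le\sum_{m\ge0}\ \sum_{\substack{k_1,\dots,k_m\ge1\\ \text{distinct}}}
e^{\xi(I_0)}\prod_{i=1}^mC_0\,|I_{k_i}|\,\big(e^{\xi(I_{k_i})}-1\big)\,e^{-d(k_{i-1},k_i)^a},
\end{equation}
with the convention $k_0=0$.

\medskip

Consider one term of this sum, and set
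\[
A:=\bigcup_{i=0}^mI_{k_i},\qquad J:=\sum_{i=0}^m\big(|I_{k_i}|-1\big),\qquad\Delta:=\sum_{i=1}^md(k_{i-1},k_i)^a .
\]
The quantity $J$ counts the glued pairs $\{t,t+1\}$ inside $A$. Each such pair lies in a bad interval which is contained in $A$. Hence \eqref{eq:blocks} gives
\begin{equation}\label{eq:J}
J\le\tfrac1{10}\cL(A)+K_1 .
\end{equation}
We claim that
\begin{equation}\label{eq:tree}
\cL(A)\le J+\Delta .
\end{equation}
Arrange the $m+1$ blocks of $A$ from left to right, and let $h_1,\dots,h_m$ be the distances between consecutive ones. Then $\cL(A)=J+\sum_jh_j^a$. Fix $u>0$, and suppose that exactly $N$ of the $h_j$ exceed $u$. These gaps split the blocks into $N+1$ groups, and blocks in different groups are at distance more than $u$. The sequence $k_0,\dots,k_m$ visits every group, so at least $N$ of the distances $d(k_{i-1},k_i)$ exceed $u$. Integrating this comparison against $au^{a-1}\dd u$ gives $\sum_jh_j^a\le\Delta$, which proves \eqref{eq:tree}.

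Combining \eqref{eq:J} and \eqref{eq:tree}, we obtain
\begin{equation}\label{eq:LA}
\cL(A)\le2\Delta+2K_1 .
\end{equation}

\medskip

By convexity, $e^x-1\le\kappa e^{x/\kappa}$ for $x\ge0$. We also have $|I|\le e^{|I|-1}$ for every block $I$. The term under consideration in \eqref{eq:expansion} is thus at most
\[
(C_0\kappa)^m\exp\big(J+\kappa^{-1}\xi(A)-\Delta\big).
\]
By \eqref{eq:marks}, \eqref{eq:J} and \eqref{eq:LA},
\[
J+\kappa^{-1}\xi(A)\le\tfrac15\cL(A)+K_1+K_2\le\tfrac12\Delta+2K_1+K_2 .
\]
We can now forget that the indices are distinct, keeping only the constraint $k_i\ne k_{i-1}$. Since $d(k,l)\ge|k-l|$, the definition \eqref{eq:kappa} gives
\[
\Xi\le e^{2K_1+K_2}\sum_{m\ge0}(C_0C_1\kappa)^m=2e^{2K_1+K_2}<\infty .
\]
This completes the proof of Proposition \ref{prop:key}.\qed

\section{Detectability}\label{sec:visible}

To prove that $\bbP\perp\bbQ$, it is enough to find a sequence of events whose probability tends to $0$ under $\bbP$ and to $1$ under $\bbQ$. The recurrent case being trivial, we assume throughout this section that the walk is transient.

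\subsection{Polynomial growth: the proof of Theorem \ref{th:visible}}

Here $|B_r|\asymp r^D$ with $D\ge3$. The cost of filling a ball is much smaller than its volume.

\begin{lemma}\label{lem:cover}
There is an integer $C$ such that, for all large $r$ and with $T:=Cr^D$,
\[
\bP\big[\,|\{X_0,\dots,X_T\}\cap B_r|\ge\tfrac12|B_r|\,\big]\ge\exp(-Cr^{D-2}).
\]
\end{lemma}

\begin{proof}
Let $U\subset B_r$ with $|U|\ge\frac12|B_r|$, and start the walk from a point of $B_r$. By the lower bound in \eqref{eq:gauss}, the expected time spent in $U$ up to time $r^2$ is at least $cr^2$. The expected number of distinct sites of $U$ visited by then is therefore at least $cr^2/g(o)$. This number never exceeds $r^2+1$, so it is at least $c_1r^2$ with probability at least $c_1$, for some constant $c_1>0$.

By the upper bound in \eqref{eq:gauss}, we can choose $L$ such that $X_{r^2}\notin B_{Lr}$ has probability at most $c_1/2$. From any point of $B_{Lr}$, the lower bound shows that the walk enters $B_r$ within $r^2+1$ steps with probability bounded away from zero.

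Thus, with probability at least $c_2>0$, the walk visits $c_1r^2$ distinct sites of $U$ and is back in $B_r$ after at most $2r^2+1$ steps. We repeat this, taking for $U$ the unvisited part of $B_r$, until half of the ball is covered. At most $O(r^{D-2})$ rounds are needed, and the strong Markov property concludes the proof.
\end{proof}

Choose a measurable set of marks $G$ such that $\nu(G)-\mu(G)=:4\theta>0$. Set $N:=\lfloor\exp(r^{D-1})\rfloor$ and
\[
\mathcal D_r:=\Big\{\exists x\in B_{NT}:\ \frac1{|B_r|}\sum_{y\in xB_r}\ind_{\{\sigma_y\in G\}}\ge\mu(G)+\theta\Big\}.
\]
By Hoeffding's inequality and a union bound,
\[
\bbP[\mathcal D_r]\le C(NT)^D\exp\big(-2\theta^2|B_r|\big),
\]
which tends to $0$ because $|B_r|\ge cr^D$.

\medskip

For $0\le i<N$, consider the event that the walk covers half of $X_{iT}B_r$ during the time interval $[iT,(i+1)T]$. These events are independent, and each has probability at least $\exp(-Cr^{D-2})$ by Lemma \ref{lem:cover}. Hence one of them occurs with probability tending to one. Given such a trajectory, the marks in the corresponding ball are independent, and the expected fraction of them lying in $G$ is at least $\mu(G)+2\theta$. Another application of Hoeffding's inequality gives $\bbQ[\mathcal D_r]\to1$.\qed

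\subsection{Heavy tails: the proof of Theorem \ref{th:tails}(ii)}

Choose $q<q_1<q_2<1/\bar\alpha$. Since $\mathcal H_q(\nu|\mu)=\infty$, there is a sequence of values $u\to\infty$ along which
\begin{equation}\label{eq:heavy}
\nu(\log\zeta>u)\ge u^{-q_1}.
\end{equation}
All limits below are taken along this sequence. Set $n:=\lfloor u^{q_2}\rfloor$. The entropy $H(X_k)$ is non-decreasing in $k$, and $H(X_n)=o(u)$ because $q_2\bar\alpha<1$. Define
\[
F:=\bigcup_{k=0}^n\big\{x:p_k(x)\ge e^{-u/2}\big\},\qquad
\mathcal D_u:=\big\{\exists x\in F:\ \log\zeta(\sigma_x)>u\big\}.
\]
We have $|F|\le(n+1)e^{u/2}$ and $\mu(\log\zeta>u)\le e^{-u}$. Therefore $\bbP[\mathcal D_u]\to0$.

\medskip

Markov's inequality applied to $-\log p_k(X_k)$ gives, uniformly in $k\le n$,
\[
\bP[X_k\notin F]\le2H(X_n)/u=o(1).
\]
The number of times $k\le n$ at which $X_k\notin F$ is thus $o(n)$ in probability. On the other hand, the law of large numbers for the range \cite{Der} states that $|\{X_0,\dots,X_n\}|/n$ converges almost surely to $1/g(o)>0$. It follows that $|\cR\cap F|\ge n/(2g(o))$ with probability tending to one. Given the walk, the marks on $\cR\cap F$ are IID with law $\nu$, so by \eqref{eq:heavy}
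\[
\bbQ[\mathcal D_u]\ge1-o(1)-\exp\Big(-\frac{n\,u^{-q_1}}{2g(o)}\Big).
\]
The right-hand side tends to $1$ because $q_2>q_1$.\qed

\end{document}
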